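\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.25}

\title[Pointed even spin curves]{Kodaira dimension and rational connectedness of the moduli spaces of pointed even spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

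\begin{document}

\begin{abstract}
We determine the Kodaira dimension of the moduli space $\Sb^+_{g,n}$ of $n$-pointed even spin curves for all $g\geq 4$ and all $n$, and we show that this space is rationally connected whenever its Kodaira dimension is negative. In particular, the moduli space of even spin curves of genus seven is rationally connected. We also answer a question of Farkas and Verra: $\Sb^+_{7,3}$ is not of Kodaira dimension zero but of general type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Even spin curves and their moduli}~

The ground field is $\mC$. An {\em even spin curve} is a pair $(C,\theta)$ of a smooth curve $C$ and a line bundle $\theta$ such that $\theta^{\otimes 2}\simeq \omega_C$ and $h^0(\theta)$ is even. Cornalba \cite{Cor} constructed a compactified moduli space $\Sb^+_g$ of even spin curves of genus $g$. It is a finite cover of $\Mb_g$. The following is known about its birational type.

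\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$g$ & $\Sb^+_g$ & Ref.\\
\hline\hline
$4$ & rational & Takagi and Zucconi \cite{TZ}\\
\hline
$\leq 6$ & unirational & see \cite{Ver}\\
\hline
$7$ & uniruled & Farkas and Verra \cite{FV12}\\
\hline
$8$ & of Kodaira dimension $0$ & \cite{FV12}\\
\hline
$\geq 9$ & of general type & Farkas \cite{Far}\\
\hline
\end{tabular}
\end{center}

We study the moduli space $\Sb^+_{g,n}$ of even spin curves with $n$ ordered marked points. These spaces are relevant even to the unpointed problem, since $\Sb^+_{g-1,2}$ dominates the ramification divisor of $\Sb^+_g\to \Mb_g$.

\subsection{The contribution of Farkas and Verra}~

In \cite[Theorem 1.3]{FV26}, Farkas and Verra prove that $\Sb^+_{g,n}$ is of general type for $n\geq f(g)$, where $f(g)$ is as follows:
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$g$ & $4$ & $5$ & $6$ & $7$ & $8$ & $\geq 9$\\
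\hline
$f(g)$ & $9$ & $7$ & $7$ & $4$ & $1$ & $0$\\
\hline
\end{tabular}
\end{center}
Thus the Kodaira dimension is known for all $n$ if $g\geq 8$. They also prove that $\kappa(\Sb^+_{7,3})\geq 0$, and they ask whether equality holds.

\subsection{The main result}~

We settle all the cases with $4\leq g\leq 7$.

\begin{thm}[= Theorems \ref{thm:gt}, \ref{thm:int}, \ref{thm:rc46} and \ref{thm:rc57}]
\label{thm:main}
The birational type of $\Sb^+_{g,n}$ is as follows$:$
\begin{center}
\upshape
\begin{tabular}{|c|c|c|c|}
\hline
$g$ & rationally connected & intermediate & of general type\\
\hline\hline
$4$ & $n\leq 6$ & $\kappa=8$ for $n=7$ & $n\geq 8$\\
\hline
$5$ & $n\leq 4$ & $\kappa=0$ for $n=5$ & $n\geq 6$\\
\hline
$6$ & $n\leq 4$ & none & $n\geq 5$\\
\hline
$7$ & $n\leq 2$ & none & $n\geq 3$\\
\hline
\end{tabular}
\end{center}
\end{thm}

In particular, the question on $\Sb^+_{7,3}$ has a negative answer. Adding the known results for $g\geq 8$, we obtain:

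\begin{cor}
Let $g\geq 4$.
\begin{enumerate}[$(1)$]
\item $\Sb^+_g$ is rationally connected if and only if $g\leq 7$.
\item If $\kappa(\Sb^+_{g,n})=-\infty$, then $\Sb^+_{g,n}$ is rationally connected.
\item $\kappa(\Sb^+_{g,n})=0$ if and only if $(g,n)=(5,5)$ or $(8,0)$.
\end{enumerate}
\end{cor}

\subsection{Divisors, pencils and the boundary}~

Following \cite{Far}, we subtract the theta-null divisor $\Theta$ eight times from the canonical class. Up to boundary terms, what remains is the pull-back of a class $D$ on $\Mb_{g,n}$.

Section \ref{section:div} expresses $D$ by effective divisors, which gives the lower bounds for the Kodaira dimension. We use the divisors of Logan \cite{Log} and his device of pulling back a Brill--Noether divisor by gluing two marked points. In genus six and seven we also need a variant, in which a rational curve is attached at three marked points.

Section \ref{section:pencil} gives the upper bounds. We cover $\Theta$ by pencils which meet it negatively. This idea is taken from the treatment of $\Sb^+_8$ in \cite{FV12}. Our pencils are different, since they must carry enough base points in general position.

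Section \ref{section:proof} contains the proof of Theorem \ref{thm:main}. We obtain rational connectedness without constructing rational curves through general points. For $\Sb^+_{4,6}$ and $\Sb^+_{6,4}$ we find an adjoint divisor whose Iitaka fibration has fibers of Fano type and a unirational base. These two spaces dominate boundary divisors of $\Sb^+_{5,4}$ and $\Sb^+_{7,2}$, and we show that these divisors are horizontal for a Mori fibration. Bruno and Verra \cite{BV} used a rationally connected divisor in a similar way for $\Mb_{15}$.

\subsection{Final remarks}~

We do not prove that $\Sb^+_7$ is unirational; see Problem \ref{prob}. Nor do we treat odd spin curves, for which \cite{FV26} asks the analogous question in two cases. The lower bounds for the Kodaira dimension use the extension theorem of \cite{FV26} (Theorem \ref{thm:ext} below). The results on rational connectedness are independent of it.

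\section{The canonical class and effective divisors}
\label{section:div}

In \ref{subsection:rev} we recall the facts we need on $\Sb^+_{g,n}$ and define the class $D$. In \ref{subsection:eff} we list three kinds of effective divisors on $\Mb_{g,n}$, and in \ref{subsection:dec} we compare them with $D$. We assume $g\geq 4$ from now on. Divisor classes are taken up to $\mQ$-linear equivalence.

\subsection{Review on $\Sb^+_{g,n}$}
\label{subsection:rev}~

\begin{nota}
We denote by $\lambda$, $\psi_j$, $\delta_{\irr}$ and $\delta_{i:S}=\delta_{g-i:S^c}$ the usual classes on the moduli stack of stable $n$-pointed curves, and by $\Delta_{\irr}$, $\Delta_{i:S}$ the boundary divisors of $\Mb_{g,n}$. We set $\psi:=\sum_j\psi_j$, which is nef and big for $n\geq 1$. We denote by $\delta_{\sep}$ the sum of the $\delta_{i:S}$; in such sums each divisor is counted once. Finally we set
\[
X:=\Sb^+_{g,n},\qquad
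D:=11\lambda+\psi-\tfrac32\delta_{\irr}-2\delta_{\sep}-\delta_{1:\emptyset}.
\]
\end{nota}

We refer to \cite{Cor}, \cite{Far} and \cite[\S 3]{FV26} for the following facts. The variety $X$ is irreducible and projective, and has quotient singularities. The natural morphism $\pi\colon X\to \Mb_{g,n}$ is finite, and
\[
\pi^*\delta_{\irr}=A_0+2B_0 .
\]
A nodal curve with a non-separating node and an even locally free square root of its dualizing sheaf gives a point of $A_0\setminus B_0$. A general point of $B_0$ is given by a one-nodal curve and an even theta characteristic on its normalization. Thus $\Sb^+_{g-1,n+2}$ dominates $B_0$. The ramification divisor of $\pi$ is $B_0$.

\begin{thm}[{\cite[proof of Theorem 1.3]{FV26}, based on \cite{Lud}}]
\label{thm:ext}
For $g\geq 4$, pluricanonical forms on the smooth locus of $X$ extend to any resolution of $X$. Hence $\kappa(X)$ is the Iitaka dimension of $K_X$.
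\end{thm}

The locus $\{h^0(\theta)\geq 2\}$ is an irreducible divisor in the moduli space of even spin curves \cite{Tei1}, \cite{Tei2}. Let $\Theta$ be the pull-back of its closure to $X$. Since $X\to\Sb^+_g$ is equidimensional, with irreducible fibers over smooth curves, $\Theta$ has irreducible support. By \cite[Theorem 0.2]{Far},
\begin{equation}
\label{eq:theta}
8\Theta+\Gamma=2\pi^*\lambda-\tfrac12A_0,
\end{equation}
where $\Gamma$ is an effective $\mQ$-divisor lying over $\bigcup\Delta_{i:S}$. By \cite{Log}, we have $K_{\Mb_{g,n}}=13\lambda+\psi-2\delta_{\irr}-2\delta_{\sep}-\delta_{1:\emptyset}$. Therefore the Hurwitz formula and (\ref{eq:theta}) give
\begin{equation}
\label{eq:K}
K_X=\pi^*K_{\Mb_{g,n}}+B_0=8\Theta+\Gamma+\pi^*D .
\end{equation}

\subsection{Effective divisors on $\Mb_{g,n}$}
\label{subsection:eff}

\subsubsection{Brill--Noether and Petri divisors}
For $h=5,7,8,9$, let $P_h$ be the closure in $\Mb_h$ of the locus of curves with a $g^1_3$, $g^1_4$, $g^2_7$, $g^1_5$ respectively, multiplied by a positive number so that $\delta_{\irr}$ has coefficient $-1$. By \cite{EH},
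\[
P_h=s_h\lambda-\delta_{\irr}-\sum_{i\geq 1} b_{h,i}\delta_i,\qquad
s_h:=6+\frac{12}{h+1},\quad b_{h,i}:=\frac{6i(h-i)}{h+1}.
\]
The Petri divisor of $\Mb_4$, normalized in the same way, is $P_4=\frac{17}{2}\lambda-\delta_{\irr}-\frac72\delta_1-\frac92\delta_2$ [ibid.]. We write $P_g$ also for its pull-back to $\Mb_{g,n}$.

\subsubsection{Logan's divisors}
Let $a=(a_1,\dots,a_n)$ be non-negative integers with sum $g$, and set $a_S:=\sum_{j\in S}a_j$. The condition $h^0(\sum a_jx_j)\geq 2$ gives the effective class
\[
-\lambda+\sum_j\binom{a_j+1}{2}\psi_j-\sum\binom{|a_S-i|+1}{2}\delta_{i:S}
\]
(\cite{Log}, \cite{Mul}). We denote by $L(a)$ its average over all permutations of the marked points.

\subsubsection{Divisors obtained by gluing}
Let $T\subset\{1,\dots,n\}$ have $k=2$ or $3$ elements, and assume that $h:=g+k-1$ is $5$, $7$, $8$ or $9$. We define $\xi_T\colon\Mb_{g,n}\to\Mb_h$ as follows. First we forget the points outside $T$. If $k=2$, we then identify the two remaining points. If $k=3$, we glue the three remaining points to $0,1,\infty\in\mP^1$.

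\begin{lem}
\label{lem:glue}
The image of $\xi_T$ is not contained in $P_h$. Hence $G_T:=\xi_T^*P_h$ is an effective $\mQ$-divisor. Its class is
\[
G_T=s_h\lambda+\sum_{j\in T}\psi_j-\delta_{\irr}-\sum c_{i:S}\,\delta_{i:S},
\]
where $c_{i:S}=1$ if $T$ meets both $S$ and $S^c$, and $c_{i:S}=b_{h,i}$ if $T\cap S=\emptyset$.
\end{lem}

\begin{proof}
If $k=2$, the image is $\Delta_{\irr}$, which is not a component of $P_h$.

Let $k=3$. Let $\iota\colon\Mb_{2,1}\to\Mb_h$ be the morphism attaching a fixed general pointed curve $(C,y)$ of genus $g$. By \cite[\S 4]{EH}, $\iota^{-1}(P_h)$ is contained in the closure $W$ of the locus where the marked point is a Weierstrass point. Let $Z$ be the union of two copies of $\mP^1$ meeting at three points, and $z$ a smooth point of $Z$. The hyperelliptic involution of $Z$ exchanges the two components, so it does not fix $z$. Thus $[Z,z]\notin W$, and $\iota([Z,z])\notin P_h$. On the other hand, $\iota([Z,z])$ is the image under $\xi_T$ of $C$ with a rational tail at $y$ carrying the points of $T$. This proves the first assertion.

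The class follows from the standard formulas for gluing and forgetful maps \cite[\S 3]{AC}. Indeed, $\xi_T^*\lambda=\lambda$, and $\xi_T^*\delta_{\irr}$ is the sum of $\delta_{\irr}-\sum_{j\in T}\psi_j$ and the $\delta_{i:S}$ which separate $T$. If $T\cap S=\emptyset$ and $i\geq 1$, then the node of type $(i:S)$ remains separating and cuts off a curve of genus $i$.
\end{proof}

We denote by $G^k$ the average of the $G_T$ over all $T$ with $k$ elements.

\subsection{Decompositions of $D$}
\label{subsection:dec}~

We define an effective class $E$ and a number $t$ by the following table. Exponents in $L(a)$ denote repeated entries. The last column is explained in the next proof.

\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
$(g,n)$ & $E$ & $t$ & $e$\\
\hline\hline
$(4,8)$ & $\frac32P_4+\frac74L(1^4,0^4)$ & $-\frac18$ & $\frac{17}{8}$\\
\hline
$(5,6)$ & $\frac32P_5+L(1^5,0)$ & $-\frac16$ & $\frac73$\\
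\hline
$(6,5)$ & $\frac14L(2,1^4)+\frac32G^2$ & $-\frac1{20}$ & $\frac{21}{8}$\\
\hline
$(7,3)$ & $P_7+\frac3{25}L(3,2,2)+\frac12G^3+\frac1{50}\lambda$ & $-\frac1{50}$ & $\frac{21}{10}$\\
\hline\hline
$(4,7)$ & $P_4+\frac32L(1^4,0^3)+\frac12G^2$ & $0$ & $\frac{52}{21}$\\
\hline
$(5,5)$ & $\frac32P_5+L(1^5)$ & $0$ & $3$\\
\hline\hline
$(4,6)$ & $\frac32P_4+\frac74L(1^4,0^2)$ & $\frac16$ & $\frac{91}{30}$\\
\hline
$(6,4)$ & $\frac32G^3$ & $\frac18$ & $\frac32$\\
\hline
\end{tabular}
\end{center}

\begin{prop}
\label{prop:dec}
In the first seven cases, $D+t\psi-E$ is a linear combination of all the $\delta_{i:S}$ with positive coefficients. In the last case, $D+t\psi+\frac12\delta_{\sep}-E$ is such a combination with non-negative coefficients.
\end{prop}

\begin{proof}
Substituting the classes of \ref{subsection:eff}, we find in every case
\[
E=11\lambda+(1+t)\psi-\tfrac32\delta_{\irr}-\sum e_{i:S}\,\delta_{i:S},
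\qquad e_{0:S}=e\ \text{ if } |S|=2 .
\]
For example, for $(7,3)$ the coefficient of $\lambda$ is $\frac{15}{2}-\frac3{25}+\frac{18}{5}+\frac1{50}$, that of $\psi$ is $\frac3{25}\cdot4+\frac12$, and $e=\frac3{25}\cdot\frac{40}{3}+\frac12$. For $(6,5)$ these numbers are $-\frac14+\frac{45}{4}$, $\frac14\cdot\frac75+\frac32\cdot\frac25$ and $\frac14\cdot\frac{21}{5}+\frac32\cdot\frac{21}{20}$.

Every summand of $E$ contributes non-negatively to every $e_{i:S}$, and its contribution to $e_{0:S}$ does not decrease when $S$ is enlarged. Thus $e_{0:S}\geq e$ for all $S$.

Let $1\leq i\leq g-1$. If $P_g$ occurs in $E$, then $e_{i:S}\geq\frac72$. For $(6,5)$, at least four of the ten pairs $T$ are not separated by $S$, and $b_{7,j}\geq\frac92$ for $1\leq j\leq 6$. Hence $e_{i:S}\geq\frac32\cdot\frac{6+18}{10}=\frac{18}{5}$. For $(6,4)$, we have $e_{i:S}\geq\frac32$ and $e_{1:\emptyset}=7$. Comparing these bounds with the definition of $D$, we obtain the assertions.
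\end{proof}

\section{Pencils of pointed canonical curves}
\label{section:pencil}

In this section we assume that
\begin{equation}
\label{eq:range}
g=4,5,6,7\quad\text{and}\quad n\leq 7,5,4,2\ \text{ respectively.}
\end{equation}
In \ref{subsection:R} we recall a family of rational curves $R$ covering $\Mb_{g,n}$. In \ref{subsection:Rtheta} we construct curves which cover $\Theta$ and whose images have the same invariants as $R$. We draw the consequences for linear systems on $X$ in \ref{subsection:sys}.

\subsection{Pencils of general curves}
\label{subsection:R}~

A general curve of genus $g$ is a member of the following family $\sH_g$ of canonical curves on a variety $Y_g$.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$g$ & $Y_g$ & $\sH_g$\\
\hline\hline
$4$ & $\mP^1\times\mP^1\subset\mP^3$ & $|\sO(3,3)|$\\
\hline
$5$ & $\mP^4$ & nets of quadrics, $G(3,15)$\\
\hline
$6$ & the quintic del Pezzo surface in $\mP^5$ & $|-2K_{Y_6}|$\\
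\hline
$7$ & the spinor tenfold in $\mP^{15}$ & sections by a $\mP^6$, $G(7,16)$\\
\hline
\end{tabular}
\end{center}

Moreover $\sH_g/\Aut Y_g$ is birational to $\Mb_g$. This is classical for $g=4,5$. For $g=6$, where $\Aut Y_6=\mathfrak{S}_5$, see \cite{SB}. For $g=7$, Mukai \cite{Muk} proves more precisely that the smooth curve sections of $Y_7$ are the curves with no $g^1_4$, and that two of them are isomorphic only if they are equivalent under $\mathrm{Spin}(10)$.

For a general $x=(x_1,\dots,x_n)\in Y_g^n$, let $\sH_g(x)\subset\sH_g$ be the family of the members through all the $x_j$. It is a projective space or a Grassmannian. A general line in $\sH_g$ is a Lefschetz pencil on a smooth surface $\Sigma$, which is respectively a quadric, a quartic del Pezzo surface, $Y_6$, or a $K3$ surface. Its base locus contains $n$ points imposing independent conditions, and the pairs of a line and $n$ such base points form an irreducible variety. Hence a general line in $\sH_g(x)$ is also such a Lefschetz pencil. Marking the points $x_j$, we obtain a rational curve $R$ through a general point of $\Mb_{g,n}$.

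A nodal canonical curve has no separating node, and the $x_j$ are distinct smooth points of every member. Thus $R$ is disjoint from all the $\Delta_{i:S}$. The total space of the pencil is the blow-up of $\Sigma$ at $C^2$ points, where $C$ is a member. Therefore
\begin{equation}
\label{eq:inv}
\psi_j\cdot R=1,\quad \lambda\cdot R=\chi(\sO_\Sigma)+g-1,\quad
\delta_{\irr}\cdot R=c_2(\Sigma)+C^2+4(g-1).
\end{equation}
Explicitly:
\begin{equation}
\label{eq:table}
\begin{array}{|c||c|c|c|c|}
\hline
g & 4&5&6&7\\
\hline\hline
\lambda\cdot R & 4&5&6&8\\
\hline
\delta_{\irr}\cdot R & 34&40&47&60\\
\hline
D\cdot R & n-7& n-5 & n-\frac92 & n-2\\
\hline
\end{array}
\end{equation}

\subsection{Pencils of curves with a vanishing theta-null}
\label{subsection:Rtheta}~

Suppose that a nodal canonical curve $C$ lies on a quadric of rank three and misses its vertex. The projection from the vertex maps $C$ to a smooth conic, and the pull-back $\theta$ of the line bundle of degree one on the conic is a square root of $\omega_C$. If $C$ is smooth and $h^0(\theta)=2$, then $\theta$ is even and determines the quadric.

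\begin{prop}
\label{prop:Rtheta}
Through a general point of $\Theta$ there passes a rational curve $R'\subset\Theta$ such that
\begin{enumerate}[$(1)$]
\item $\pi(R')$ is disjoint from all the $\Delta_{i:S}$,
\item $\pi^*\lambda$, $\pi^*\psi_j$ and $\pi^*\delta_{\irr}$ have the same degrees on $R'$ as $\lambda$, $\psi_j$ and $\delta_{\irr}$ have on $R$, and
\item $\Theta\cdot R'<0$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1.} We construct the pencils for $g=4,5,7$.

For $g=4$, let $\Sigma\subset\mP^3$ be the quadric cone. For $g=5$, let $\Sigma\subset\mP^4$ be the intersection of a quadric of rank three and a general quadric. These surfaces have one and two nodes respectively.

Let $g=7$. The quadrics containing $Y_7$ form the standard representation of $\mathrm{Spin}(10)$, and a non-isotropic vector gives a smooth quadric $Q$. Choose a $\mP^7$ on which $Q$ has rank three, move it by a general element of $\mathrm{SO}(Q)$, and set $\Sigma:=Y_7\cap\mP^7$. The group $\mathrm{SO}(Q)$ is transitive on $Q$. By Kleiman's theorem, $Y_7$ is transversal in $Q$ to the smooth part of the cone $Q\cap\mP^7$ and to its vertex $\mP^4$. Thus $\Sigma$ is a $K3$ surface of degree twelve whose singularities are nodes, situated at its points on the vertex. Let $H$ be the hyperplane class, and $N$ the sum of the exceptional curves on the minimal resolution. The projection to the conic is given by $H-N$, so $(H-N)^2=0$. Hence there are six nodes.

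On $\Sigma$ we take a general pencil of sections by cubics, quadrics or hyperplanes respectively. Its members are nodal canonical curves. We call a member {\em exceptional} if it passes through a node of $\Sigma$. There is one such member for each node, and it contributes $2$ to the degree of $\delta_{\irr}$.

\smallskip\noindent
{\bf Step 2.} We construct the pencil for $g=6$.

Set $\Sigma:=Y_6$, and let $f\colon \Sigma\to\mP^2$ be a general linear projection. It is finite of degree five, its differential vanishes nowhere, and it is a simple fold at all but finitely many ramification points. We take the inverse image of a general pencil of conics. The inverse image of a smooth conic is singular only at ramification points where the image of $df$ is tangent to the conic. In a general pencil, this happens only at simple tangencies to the branch curve at general points, and these give nodes. The inverse image of each of the three line pairs consists of two smooth hyperplane sections meeting transversally at five points. We call these three members {\em exceptional}. Each contributes $5$ to the degree of $\delta_{\irr}$.

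\smallskip\noindent
{\bf Step 3.} The smooth members fill up a dense subset of the theta-null divisor.

Every non-exceptional member $C$ carries a square root $\theta$ of $\omega_C$ as above. If $C$ is smooth, then $h^0(\theta)=2$. Indeed, $C$ is not hyperelliptic; for $g=6$ it is cut out by quadrics, so it is not a plane quintic; and for $g=7$ it has no $g^1_4$, hence no $g^2_6$. As the theta-null divisor is irreducible, it suffices to see that the pairs $(C,\theta)$ depend on $3g-4$ moduli.

For $g=4$, the cubic sections of the cone modulo its automorphisms give $15-7=8$ moduli.

For $g=5$, the pairs of a quadric of rank three and a net containing it depend on $11+24$ parameters. Modulo $\mathrm{PGL}_5$ we get $11$ moduli.

For $g=6$, the quadrics of rank three in $\mP^5$ depend on $14$ parameters, and each $C$ arises from finitely many of them. Moreover, the moduli map of $\sH_6$ is unramified at smooth members. Indeed, $H^0(T_\Sigma)=0$ and $H^1(T_\Sigma(-C))\simeq H^1(\Omega_\Sigma\otimes\omega_\Sigma)\simeq H^1(T_\Sigma)^\vee=0$, whence $H^0(T_{\Sigma}|_C)=0$. We get $14$ moduli.

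For $g=7$ and a fixed $Q$, the subspaces $\mP^6$ on which $Q$ has rank three form one orbit of $\mathrm{SO}(Q)$, of codimension $10$ in $G(7,16)$. So the pairs $(Q,\mP^6)$ depend on $9+63-10=62$ parameters. The quadrics containing $Y_7$ restrict isomorphically to those containing $C$, so $\theta$ determines $Q$. By Mukai's theorem we get $62-45=17$ moduli.

\smallskip\noindent
{\bf Step 4.} We complete the proof.

For $g=4,5,7$, the linear systems in Step 1 have dimension $15$, $12$, $7$. As in \ref{subsection:R}, we can prescribe $n$ general points of $\Sigma$ as base points. For $g=6$, we choose four general points of $\Sigma$ and take the conics through their images. Marking $n$ of these points and using $\theta$, we obtain a morphism $\mP^1\to X$, which is our curve $R'$. By Step 3 it passes through a general point of $\Theta$.

The assertion (1) holds for the same reason as for $R$. We obtain (2) by applying (\ref{eq:inv}) to the minimal resolution of $\Sigma$, which has the same invariants as the smooth surface in \ref{subsection:R}.

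The exceptional members contribute $2$, $4$, $15$, $12$ to the degree of $\delta_{\irr}$ for $g=4,5,6,7$ respectively. The other members lie outside $B_0$. Hence $A_0\cdot R'$ is at least $32$, $36$, $32$, $48$, while $4\pi^*\lambda\cdot R'$ is $16$, $20$, $24$, $32$. Since $\Gamma\cdot R'=0$, (3) follows from (\ref{eq:theta}).
\end{proof}

\subsection{Linear systems on $X$}
\label{subsection:sys}~

Let $M$ be a rational linear combination of $\lambda$, the $\psi_j$ and the boundary classes of $\Mb_{g,n}$, and set
\[
\widetilde M:=8\Theta+\Gamma+\pi^*M .
\]
By (\ref{eq:K}), $\widetilde D=K_X$.

\begin{lem}
\label{lem:remove}
Assume that $M\cdot R\leq 0$.
\begin{enumerate}[$(1)$]
\item Every effective $\mQ$-divisor in the class $\widetilde M$ contains $8\Theta$.
\item If $\widetilde M$ is pseudo-effective, then so is $\Gamma+\pi^*M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be an ample class and $\varepsilon\geq 0$. Suppose that $\widetilde M+\varepsilon A=c\Theta+F$, where $F$ is effective and does not contain $\Theta$. A general $R'$ is not contained in $F$. Thus, by Proposition \ref{prop:Rtheta},
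\[
0\leq F\cdot R'\leq(8-c)\,\Theta\cdot R'+\varepsilon A\cdot R' .
\]
Hence $c\geq 8-\varepsilon r$, where $r:=-(A\cdot R')/(\Theta\cdot R')>0$. The case $\varepsilon=0$ is (1). If $\widetilde M$ is pseudo-effective, then such a decomposition exists for every rational $\varepsilon>0$. So $\Gamma+\pi^*M+\varepsilon(A+r\Theta)$ is effective, and (2) follows.
\end{proof}

\begin{prop}
\label{prop:field}
Assume that $g\leq 6$ and $M\cdot R=0$. Let $\mC(\widetilde M)\subset\mC(X)$ be the field generated by the ratios of two sections of a multiple of $\widetilde M$.
\begin{enumerate}[$(1)$]
\item The transcendence degree of $\mC(\widetilde M)$ is at most that of $\mC(Y_g^n)^{\Aut Y_g}$.
\item If $g=4$ or $6$, then $\mC(\widetilde M)$ is isomorphic to a subfield of $\mC(Y_g^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I\to Y_g^n$ be the family of the $\sH_g(x)$. It dominates $\Mb_{g,n}$, so both $\mC(\Mb_{g,n})$ and $\mC(Y_g^n)$ are subfields of $\mC(I)$.

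(1) Let $u$ be a ratio of two sections of $m\widetilde M$. By Lemma \ref{lem:remove} (1), the poles of $u$ lie on an effective divisor $F$ of class $m(\Gamma+\pi^*M)$. Since $\pi_*F\cdot R=0$, a general $R$ is disjoint from $\pi(F)$. The coefficients of the minimal polynomial of $u$ over $\mC(\Mb_{g,n})$ are regular outside $\pi(F)$. Hence they are constant on a general line of a general $\sH_g(x)$, and therefore on $\sH_g(x)$. So they belong to $\mC(Y_g^n)$. They are invariant under $\Aut Y_g$ since they are functions on $\Mb_{g,n}$. This proves (1).

(2) Let $\widetilde I\to I$ be the cover given by the even theta characteristics of the smooth members. We claim that a general fiber of $\widetilde I\to Y_g^n$ is irreducible. Then $\widetilde I$ is irreducible and $\mC(Y_g^n)$ is algebraically closed in $\mC(\widetilde I)\supset\mC(X)$, so (2) follows from the proof of (1).

A general $\sH_g(x)$ contains a general line of $\sH_g$. By the Bertini theorem, it suffices to show that the corresponding cover of $\sH_g$ is irreducible. Let $k$ be the algebraic closure of $\mC(\Mb_g)=\mC(\sH_g)^{\Aut Y_g}$ in $\mC(\sH_g)$. The identity component of $\Aut Y_g$ acts trivially on $k$. Thus $k$ is Galois over $\mC(\Mb_g)$, and its group is a quotient of $\mathbb{Z}/2$ or of $\mathfrak{S}_5$. On the other hand, the Galois closure of $\mC(\Sb^+_g)$ has the simple group $\mathrm{Sp}(2g,\mathbb{F}_2)$, which is not such a quotient. Hence the two extensions are linearly disjoint, and the claim follows.
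\end{proof}

\section{The birational type of $\Sb^+_{g,n}$}
\label{section:proof}

We now prove Theorem \ref{thm:main}. The three blocks of the table in \ref{subsection:dec} are used in \ref{subsection:gt}, \ref{subsection:int} and \ref{subsection:rc46} respectively. In \ref{subsection:rc57} we pass from genus four and six to genus five and seven.

\subsection{The cases of general type}
\label{subsection:gt}~

\begin{thm}
\label{thm:gt}
For $g=4,5,6,7$, the space $\Sb^+_{g,n}$ is of general type if $n\geq 8,6,5,3$ respectively.
\end{thm}

\begin{proof}
For the least value of $n$, Proposition \ref{prop:dec} shows that $D+t\psi$ is effective with $t<0$. Since $\psi$ is big, so is $D$. By (\ref{eq:K}) and Theorem \ref{thm:ext}, $X$ is of general type. A general fiber of $\Sb^+_{g,n+1}\to\Sb^+_{g,n}$ is a curve of genus $g$, hence $\kappa(\Sb^+_{g,n+1})\geq\kappa(\Sb^+_{g,n})+1$ by \cite{Vie}. This gives the other values of $n$.
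\end{proof}

\subsection{The intermediate cases}
\label{subsection:int}~

\begin{thm}
\label{thm:int}
$\kappa(\Sb^+_{5,5})=0$ and $\kappa(\Sb^+_{4,7})=8$.
\end{thm}

\begin{proof}
In both cases $K_X$ is effective by Proposition \ref{prop:dec}, and $D\cdot R=0$ by (\ref{eq:table}). Five general points of $\mP^4$ have no moduli, and seven general points of $\mP^1\times\mP^1$ have $14-6=8$ moduli. By Proposition \ref{prop:field} (1) and Theorem \ref{thm:ext}, we obtain $\kappa(\Sb^+_{5,5})=0$ and $\kappa(\Sb^+_{4,7})\leq 8$.

Let $(g,n)=(4,7)$. By Proposition \ref{prop:dec}, $K_X$ is represented by an effective divisor whose support contains the inverse images of all the $\Delta_{i:S}$ and of all the $G_T$ with $|T|=2$. So it suffices to find eight algebraically independent rational functions on $\Mb_{4,7}$ with poles only along these divisors.

Let $q$ be the symmetric bilinear form of the quadric containing the canonical model. Choose vectors representing the $x_j$, and set $q_{ij}:=q(x_i,x_j)$. The functions
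\[
u_j:=\frac{q_{12}q_{3j}}{q_{13}q_{2j}},\qquad
v_j:=\frac{q_{1j}q_{23}}{q_{13}q_{2j}}\qquad(4\leq j\leq 7)
\]
do not depend on the choices. They are regular at a general point of $\Delta_{\irr}$, whose canonical model also lies on a unique quadric. The hyperelliptic locus has codimension two. On a smooth non-hyperelliptic curve, $q_{ij}=0$ means that the chord through $x_i$ and $x_j$ lies on the quadric. Then $x_i$ and $x_j$ are in a fiber of a $g^1_3$, and identifying them gives a limit of trigonal curves. So the pointed curve lies on $G_{\{i,j\}}$. Hence the poles of $u_j$ and $v_j$ are as required.

Write $x_j=(y_j,z_j)\in\mP^1\times\mP^1$. Then we may take $q_{ij}=(y_i-y_j)(z_i-z_j)$. Thus $u_j=r_jr'_j$ and $v_j=(1-r_j)(1-r'_j)$, where $r_j$ and $r'_j$ are the cross ratios of $y_1,y_2,y_3,y_j$ and of $z_1,z_2,z_3,z_j$. These eight cross ratios are algebraically independent, and they are algebraic over the field generated by the $u_j$ and $v_j$. This completes the proof.
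\end{proof}

\subsection{Rational connectedness in genus four and six}
\label{subsection:rc46}~

We call a variety rationally connected if a smooth projective model of it is so. We use the following results, where $(V,\Delta)$ is a projective klt pair.
\begin{enumerate}[(a)]
\item Let $V$ be $\mQ$-factorial. If $\Delta$ is big and $K_V+\Delta$ is pseudo-effective, then $(V,\Delta)$ has a minimal model, on which the log canonical class is semi-ample. If $K_V$ is not pseudo-effective, then there is a birational contraction from $V$ to a Mori fiber space with klt singularities \cite{BCHM}.
\item If $-(K_V+\Delta)$ is ample, then $V$ is rationally connected \cite{Zha}. Hence the same holds if $\Delta$ is big and $K_V+\Delta\sim_{\mQ}0$.
\item If the base and a general fiber of a fibration are rationally connected, then so is the total space \cite{GHS}.
\end{enumerate}

\begin{thm}
\label{thm:rc46}
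$\Sb^+_{4,n}$ is rationally connected for $n\leq 6$, and $\Sb^+_{6,n}$ is rationally connected for $n\leq 4$.
\end{thm}

\begin{proof}
By forgetting points, we may assume that $(g,n)=(4,6)$ or $(6,4)$. Set $t:=\frac16$ or $\frac18$ respectively, and
\[
M:=D+t\psi+\tfrac12\delta_{\sep}.
\]
Then $M$ is effective by Proposition \ref{prop:dec}, and $M\cdot R=0$ by (\ref{eq:table}).

The pair of $\Mb_{g,n}$ and its reduced boundary is log canonical. Since $\pi$ is finite and its ramification divisor lies over the boundary, the same holds for $X$ and its reduced boundary $\partial X$. As $X$ itself is klt, $(X,\frac12\partial X)$ is klt. Since $\pi^*\delta_{\sep}\leq\partial X$, the pair $(X,\frac12\pi^*\delta_{\sep})$ is klt. The class $\pi^*\psi$ is nef and big. Thus there is a big effective $\mQ$-divisor $\Delta$ in the class $\pi^*(t\psi+\frac12\delta_{\sep})$ such that $(X,\Delta)$ is klt. By (\ref{eq:K}), $K_X+\Delta=\widetilde M$, which is effective.

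By (a), there are a minimal model $(X',\Delta')$ and a fibration $X'\to Z$ defined by a multiple of $K_{X'}+\Delta'$. On a general fiber, $\Delta'$ is big and $K_{X'}+\Delta'$ is trivial. So a general fiber is rationally connected by (b). The function field of $Z$ is $\mC(\widetilde M)$. Since $Y_g$ is rational, $Z$ is unirational by Proposition \ref{prop:field} (2). Hence $X$ is rationally connected by (c).
\end{proof}

\subsection{Rational connectedness in genus five and seven}
\label{subsection:rc57}~

In the next two lemmas, $(g,n)=(5,4)$ or $(7,2)$.

\begin{lem}
\label{lem:notpsef}
$K_X$ is not pseudo-effective.
\end{lem}

\begin{proof}
Assume the contrary. We have $D\cdot R\leq 0$ by (\ref{eq:table}), so $\Gamma+\pi^*D$ is pseudo-effective by Lemma \ref{lem:remove} (2). Pushing forward, we obtain a pseudo-effective class $D'$ on $\Mb_{g,n}$ which differs from $D$ by a combination of the $\delta_{i:S}$. For $(5,4)$ this is impossible, since $D'\cdot R=-1$ and the curves $R$ cover $\Mb_{5,4}$.

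For $(7,2)$ we have $D'\cdot R=0$, and we use the group action. Write $\mP^{15}$ as the projectivization of $\bigwedge^{\mathrm{even}}\mC^5$, and take
\[
x_1:=[1],\qquad x_2:=[e_1\wedge e_2\wedge e_3\wedge e_4].
\]
The corresponding isotropic subspaces of $\mC^{10}$ meet in dimension one, so $x=(x_1,x_2)$ has a dense orbit in $Y_7^2$. The weights of the half-spin representation are of the form $(\pm\frac12,\dots,\pm\frac12)$, and those of $x_1$ and $x_2$ have the same last coordinate. Twice the last coordinate defines a one-parameter subgroup $\tau$ of $\mathrm{Spin}(10)$. It acts on $\mC^{16}$ with weights $\pm1$, it fixes $x_1$ and $x_2$, and it acts on the fibers of $\sO(1)$ at both points by the same character $\chi$, of weight $\pm1$.

Let $U\subset\sH_7(x)$ be the open subset of nodal curves which are smooth at $x_1$ and $x_2$. It contains a line, so its complement has codimension at least two. It dominates $\Mb_{7,2}$ because the orbit of $x$ is dense. The family over $U$ is $\tau$-equivariant. Thus line bundles on the moduli stack pull back to $\tau$-linearized line bundles, and their sections pull back to invariant sections.

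Let $H$ be the Pl\"ucker line bundle of $\sH_7$ with its natural linearization. As linearized classes on $U$, we have
\[
\lambda=8H,\qquad\delta_{\irr}=60H,\qquad\psi_j=H+\chi,\qquad\delta_{i:S}=0 .
\]
Indeed, $\lambda$ and $\delta_{\irr}$ are restrictions of $\mathrm{Spin}(10)$-linearized bundles defined on $\sH_7$ outside codimension two. This group has no non-trivial character, so such bundles are determined by their degrees on a line, which are given in (\ref{eq:table}). Since $\omega_{Y_7}=\sO(-8)$ and the curves are cut out by nine linear forms, the relative dualizing sheaf is $\sO(1)\otimes H$ by adjunction. This gives $\psi_j$. Finally, the canonical section of $\delta_{i:S}$ vanishes nowhere on $U$.

Consequently $D'$ pulls back to $(88+2-90)H+2\chi=2\chi$. Let $A$ be an ample class on $\Mb_{7,2}$, and let $aH+b\chi$ be its pull-back. For every rational $\varepsilon>0$, the class $D'+\varepsilon A$ is effective. Hence, for some $m>0$, the bundle
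\[
m\varepsilon aH+m(2+\varepsilon b)\chi
\]
has a non-zero invariant section on $U$, and thus on $\sH_7(x)$. The Pl\"ucker coordinates have weights of absolute value at most $7$. So the weights of $\tau$ on $H^0(\sH_7(x),kH)$ have absolute value at most $7k$. Therefore $|2+\varepsilon b|\leq 7\varepsilon a$, which is false for small $\varepsilon$.
\end{proof}

\begin{lem}
\label{lem:psef}
$K_X+B_0$ is pseudo-effective.
\end{lem}

\begin{proof}
By (\ref{eq:theta}) and (\ref{eq:K}),
\[
K_X+B_0=16\Theta+2\Gamma+\pi^*\bigl(9\lambda+\psi-\delta_{\irr}-2\delta_{\sep}-\delta_{1:\emptyset}\bigr).
\]
The class $\psi':=\psi-\sum_S|S|\,\delta_{0:S}$ is the sum of the pull-backs of $\psi_1$ by the $n$ forgetful maps to $\Mb_{g,1}$, so it is nef. We have $s_g\leq 8$, and $b_{g,i}\geq 4$ for $1\leq i\leq g-1$. Thus the class in parentheses is the sum of $P_g$, the nef class $(9-s_g)\lambda+\psi'$, and an effective combination of the $\delta_{i:S}$.
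\end{proof}

\begin{thm}
\label{thm:rc57}
$\Sb^+_{5,n}$ is rationally connected for $n\leq 4$, and $\Sb^+_{7,n}$ is rationally connected for $n\leq 2$. In particular, $\Sb^+_7$ is rationally connected.
\end{thm}

\begin{proof}
We may assume that $(g,n)=(5,4)$ or $(7,2)$. By Lemma \ref{lem:notpsef} and (a), there are a birational contraction $X\dashrightarrow X'$ and a Mori fibration $X'\to Z$. A general fiber $F$ is rationally connected by (b).

There is an open subset $X^\circ\subset X'$, with complement of codimension at least two, which is identified with an open subset of $X$. A general complete intersection curve $\gamma$ in $F$ lies in $X^\circ$; if $F$ is a curve, we take $\gamma=F$. Regarded on $X$, the curve $\gamma$ passes through a general point and satisfies $K_X\cdot\gamma<0$. By Lemma \ref{lem:psef}, we have $B_0\cdot\gamma>0$. Hence $B_0$ meets $X^\circ$, and its strict transform on $X'$ dominates $Z$.

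The divisor $B_0$ is dominated by $\Sb^+_{g-1,n+2}$, which is $\Sb^+_{4,6}$ or $\Sb^+_{6,4}$. By Theorem \ref{thm:rc46}, $B_0$ is rationally connected, and hence so is $Z$. The assertion follows from (c).
\end{proof}

The following questions remain open.

\begin{prob}
\label{prob}
\begin{enumerate}[(1)]
\item Is $\Sb^+_7$ unirational?
\item Find an explicit birational model of the $17$-dimensional variety $\Sb^+_{5,5}$ with numerically trivial canonical class. The same problem for $\Sb^+_8$ is posed in \cite{FV12}.
\end{enumerate}
\end{prob}

\end{document}
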